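# A short proof that a $q$-set with $(q+3)/2$ directions is the graph of $x^{(q+1)/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q$ be a power of an odd prime $p$. Csajbók proved that a set of $q$ points of $\mathrm{AG}(2,q)$ determining exactly $(q+3)/2$ directions is affinely equivalent to the graph of $x^{(q+1)/2}$. We give a short, self-contained proof that treats all odd $q$ at once. The same lemmas also give his gap theorem for the range $(q+3)/2<N\le (q+p)/2$.

## 1. Introduction

Let $q=p^n$ with $p$ an odd prime. A set $U\subseteq\mathrm{AG}(2,q)$ *determines* a direction if some line with that direction contains two points of $U$. We reprove the following results of Csajbók [4].

**Theorem 1.** *A set of $q$ points of $\mathrm{AG}(2,q)$ that determines exactly $(q+3)/2$ directions is affinely equivalent to the graph of $x^{(q+1)/2}$.*

**Theorem 2.** *If $n\ge2$, no set of $q$ points of $\mathrm{AG}(2,q)$ determines $N$ directions with $(q+3)/2<N\le(q+p)/2$.*

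For odd $q$, a $q$-set determining fewer than $(q+3)/2$ directions is a coset of an $\mathbb F_p$-subspace [1, 2]. Together with this fact, Theorems 1 and 2 give the stability statement [4, Theorem 1.2]: for $n\geq 2$, a $q$-set with at most $(q+p)/2$ directions is either such a coset or affinely equivalent to the graph of $x^{(q+1)/2}$.

**Previous proofs.** Theorem 1 is due to Lovász and Schrijver [6] for $n=1$, following Rédei [7]. For $n=2$ both theorems are due to Gács, Lovász and Szőnyi [5], with a computer check for $q=25$.

The only proof for all odd $q$ that we know of is Csajbók's [4]. It quotes [6] and degree bounds from [5]. It constructs concurrent centroid lines and uses coincidence lemmas to show that certain reflections in these lines preserve $U$. It then gives separate arguments for $p=3$, $p=5$ and $p\ge7$.

Sziklai [8] subsequently classified the extremal sets of any odd size at most $p$ in $\mathrm{AG}(2,p)$. He factors a second derivative to obtain integer weights on the points. His argument is for prime fields and uses that all secants have fewer than $p$ points.

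**What is new.** The contribution is the proof. To each point $P\in U$ we attach one rational function $S_P$, and we call $P$ *regular* if $S_P\neq0$. For Theorem 1, a count of zeros and poles shows that a regular point lies on just one tangent with a determined direction. Every secant contains two regular points. It follows in a few lines (Lemma 4) that every regular point lies on a secant with $(q+1)/2$ points, so $U$ lies on two lines.

The proof of Theorem 1 occupies Sections 2–4. It has no case distinction on $p$ or $n$ and quotes no earlier result on directions. It needs no reflections, coincidence lemmas, concurrency, weights, or division of directions into types. Section 5 proves Theorem 2, also without quoting earlier results.

**Borrowed ideas.** Lemma 1 is from [3, Theorems 2.3 and 2.4], with the proof of part (b) given in [4, Lemma 3.5]. Lemma 3 rests on Rédei's differential equation [7] and is essentially a weak form of [4, Lemmas 3.1 and 3.2]. The link between reciprocal sums and a second derivative, used in Lemma 2(b), occurs over prime fields in [8, Lemma 2]. The final identification of a set on two lines is standard; see [4, 8]. All of these are proved below.

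## 2. A product and a sum at each point

Put $m=(q-1)/2$. Let $U$ be a $q$-set determining
$$N=m+2+\varepsilon$$
directions, where $0\le\varepsilon\le(p-3)/2$. **For Theorem 1, read $\varepsilon=0$ throughout.** In $\mathbb F_q$ we have $m=-1/2$ and $N-1=(2\varepsilon+1)/2\ne0$.

Since $N\le q$, we may assume that the vertical direction is not determined. Let $D\subseteq\mathbb F_q$ be the set of determined slopes, and write $P=(x_P,z_P)$.

The *size* of a line is the number of points of $U$ on it. A *secant* is a line of size at least 2, and it is *long* if its size is at least 3. A *tangent slope* of $P\in U$ is an element $e\in D$ such that the line through $P$ with slope $e$ has size 1. Let $\tau(P)$ be the number of tangent slopes of $P$. Thus $P$ lies on exactly $N-\tau(P)$ secants.

For distinct $P,Q\in U$, let
$$\lambda_{PQ}(Y)=(x_Q-x_P)Y-(z_Q-z_P).$$
Its root is the slope of $PQ$. As $Q$ runs through $U\setminus\{P\}$, the coefficient $x_Q-x_P$ runs through $\mathbb F_q^*$. So does the value $\lambda_{PQ}(y)$, for each $y\in\mathbb F_q\setminus D$. Define
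$$F_P=\prod_{Q\ne P}\lambda_{PQ},\qquad S_P=\sum_{Q\ne P}\frac1{\lambda_{PQ}}.$$
The elements of $\mathbb F_q^*$ have product $-1$ and sum $0$. Hence $F_P$ has leading term $-Y^{q-1}$, and
$$F_P(y)=-1,\qquad S_P(y)=0\qquad(y\in\mathbb F_q\setminus D).\tag{1}$$
A secant through $P$ of size $w$ and slope $d$ makes $d$ a root of $F_P$ of multiplicity $w-1$.

**Lemma 1.**

(a) *For $P\in U$, the sum of $F_P(e)$ over the tangent slopes $e$ of $P$ is $1-N$. In particular, $\tau(P)\ge1$.*

(b) *If $\tau(P)=\tau(Q)=1$, and $P$ and $Q$ each lie on a long secant of the same slope $d$, then $P$ and $Q$ have the same tangent slope.*

*Proof.* (a) The sum $\sum_{y\in\mathbb F_q}y^i$ is $0$ for $0\le i<q-1$ and $-1$ for $i=q-1$. So $\sum_yF_P(y)=1$. The slopes outside $D$ contribute $-(q-N)=N$, and the slopes of secants through $P$ contribute $0$. The remainder is $1-N$, which is nonzero in $\mathbb F_q$.

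(b) The polynomial $F_P-F_Q$ has degree at most $q-2$. It vanishes on $\mathbb F_q$ except possibly at the two tangent slopes, and it vanishes doubly at $d$. This gives at least $q-1$ roots with multiplicity, so $F_P=F_Q$. The tangent slope is the only element of $D$ at which this polynomial is nonzero. ∎

Call $P\in U$ **regular** if $S_P$ is not the zero rational function.

**Lemma 2.**

(a) *If $P$ is regular, then $\tau(P)\le2\varepsilon+1$. If moreover $S_P$ has a zero of order $j$ at an element of $D$, then $\tau(P)\le2\varepsilon+1-j$.*

(b) *A secant of size $w$ with $p\nmid w(w-1)$ contains at least two regular points.*

*Proof.* Grouping the terms of $S_P$ by the secants through $P$ gives
$$S_P=\sum_d\frac{\rho_P(d)}{Y-d},\qquad \rho_P(d)=\sum_{Q:\ PQ\text{ has slope }d}\frac1{x_Q-x_P},$$
where $d$ runs over the $N-\tau(P)$ slopes of these secants.

(a) We have $\sum_d\rho_P(d)=\sum_{u\in\mathbb F_q^*}1/u=0$. So the nonzero polynomial $S_P\prod_d(Y-d)$ has degree at most $N-\tau(P)-2$. By (1) it has at least $q-N+j$ roots with multiplicity, where we take $j=0$ for the first assertion. Thus
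$$\tau(P)\le2N-q-2-j=2\varepsilon+1-j.$$

(b) Let $d$ be the slope of the secant, and let $\varphi(X)=\prod(X-x_Q)$, the product being over its $w$ points. At each of these points $P$, the product rule gives
$$\varphi''(x_P)=-2\varphi'(x_P)\rho_P(d).$$
The polynomial $\varphi''$ has nonzero leading term $w(w-1)X^{w-2}$, so it has at most $w-2$ roots. Hence $\rho_P(d)\ne0$ for at least two of the points. For these points $S_P$ has a pole at $d$, so they are regular. ∎

## 3. The lines of a fixed slope

Put $\ell_Q=X+x_QY-z_Q$, and consider the Rédei polynomial
$$R(X,Y)=\prod_{Q\in U}\ell_Q=X^q+\sum_{i=1}^qh_i(Y)X^{q-i}.$$
For $t,y\in\mathbb F_q$, the multiplicity of $t$ as a root of $R(X,y)$ is the size of the line $z=yx+t$. So $R(X,y)=X^q-X$ for $y\notin D$. The homogeneous part of $R$ of degree $q$ is $\prod_{x\in\mathbb F_q}(X+xY)=X^q-XY^{q-1}$. Therefore, for $1\le i\le q-2$,
$$\deg h_i\le i-1,\quad\text{and $h_i$ vanishes at the $m-1-\varepsilon$ elements of }\mathbb F_q\setminus D.\tag{2}$$

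If $\varepsilon=0$, then (2) gives $h_i=0$ for $1\le i<m$. Writing $a=h_m$, this says that
$$R=X^q+a(Y)X^{m+1}+\text{terms of lower degree in }X.\tag{$*$}$$

For the rest of this section, let $\varepsilon$ be arbitrary and assume $(*)$. Fix $y\in\mathbb F_q$ and put
$$g(X)=R(X,y),\qquad A=g-X^q+X,\qquad c=c(y)=a(y)^2/2.$$
Note that $A$ vanishes at every root of $g$. For $t\in\mathbb F_q$ we have $(X^q-X)/(X-t)=(X-t)^{q-1}-1$. Since $q=0$ in $\mathbb F_q$, it follows that
$$\frac{Ag'}{g}=g'-\sum_{Q\in U}\frac{X^q-X}{\ell_Q(X,y)}=g'-\sum_{Q\in U}\ell_Q(X,y)^{q-1}.$$
So the left side is a polynomial. By $(*)$, $Ag'$ has degree at most $(m+1)+m=q$, and its coefficient of $X^q$ is $(m+1)a(y)^2=c$. Hence
$$Ag'=cg,\qquad g'=c+\sum_{Q\in U}\ell_Q(X,y)^{q-1}.\tag{3}$$
In particular, if the line $z=yx+t$ has size $w$, then
$$g'(t)=c-w.\tag{4}$$

**Lemma 3.** *Assume $(*)$, and let $d\in D$.*

(a) *If $a(d)=0$, then every line of slope $d$ has size divisible by $p$.*

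(b) *If $a(d)\ne0$, then at least $m+1$ lines of slope $d$ meet $U$. The size $w$ of each secant of slope $d$ satisfies $w=c(d)$ in $\mathbb F_q$ and $p\nmid w(w-1)$.*

(c) *If $a(d)\ne0$, then all points with tangent slope $d$ lie on one line $L_d$, whose slope is not $d$.*

*Proof.* Take $y=d$ above.

(a) Here $c=0$. Also $A\ne0$, because $g$ has a multiple root. So $g'=0$ by (3), and (4) gives the claim.

(b) Here $c\ne0$ and $\deg g'=m$. So $g$ has at least $q-m=m+1$ distinct roots. As $m+1>q/2$, one of them is simple, and at that root (4) gives $c\ne1$. At a multiple root, (4) gives $w=c$.

(c) Since $A$ vanishes at the roots of $g$,
$$\frac{A\cdot R_Y(X,d)}{g}=\sum_{Q\in U}x_Q\,\frac{A}{\ell_Q(X,d)}$$
is a polynomial, where $R_Y=\partial R/\partial Y$. By $(*)$ its degree is at most $2(m+1)-q=1$. Write it as $\alpha X+\beta$.

If $P$ has tangent slope $d$, then $t=z_P-dx_P$ is a simple root of $g$. At $X=t$ all terms with $Q\ne P$ vanish. By (4), the remaining term is $x_PA'(t)=x_P(g'(t)+1)=cx_P$. So $P$ satisfies
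$$cx=\alpha(z-dx)+\beta.$$
Since $c\ne0$, this is the equation of a line whose slope is not $d$. ∎

Tangent slopes exist by Lemma 1(a), so Lemma 3(a) shows that
$$a\text{ is not the zero polynomial.}\tag{5}$$

## 4. Proof of Theorem 1

**Lemma 4.** *Assume that $(*)$ holds, that $a$ has no root in $D$, and that $\tau(P)=1$ for every regular point $P$. Then every point of $U$ lies on a secant of size $q+2-N$.*

*Proof.* By Lemmas 3(b) and 2(b), every secant contains two regular points. Let $P$ be regular, with tangent slope $e$.

A long secant through $P$ contains another regular point $Q$. By Lemma 1(b), $Q$ also has tangent slope $e$. By Lemma 3(c), this secant is therefore $L_e$. So at most one of the $N-1$ secants through $P$ is long.

Thus $N-2$ of these secants have size 2, and the remaining one has size $q+2-N$. Each point of $U$ off this last secant lies on a secant of size 2. Such a point is therefore regular, and the same argument applies to it. ∎

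*Proof of Theorem 1.* Let $\varepsilon=0$, so that $(*)$ holds. By (2) and (5), $a$ is a nonzero polynomial of degree at most $m-1$ with $m-1$ roots outside $D$. So it has no root in $D$. By Lemmas 1(a) and 2(a), every regular point has $\tau(P)=1$.

By Lemma 4, every point of $U$ lies on a secant of size $m+1$. Take two different such secants. Since $2(m+1)=q+1$, they meet in a point of $U$ and cover $U$. Taking them as axes, we get
$$U=\{(0,0)\}\cup(E\times\{0\})\cup(\{0\}\times G),\qquad E,G\subseteq\mathbb F_q^*,\quad |E|=|G|=m.$$
After scaling the axes, we may assume $1\in E\cap G$.

The determined directions are those of the two axes and the slopes in $-G/E$. So $|G/E|=m$, and hence $G/u=G/E=G$ for every $u\in E$. Thus $E$ is contained in the group $\{u\in\mathbb F_q^*:uG=G\}$. This group is contained in $G$, because $1\in G$. Consequently $E=G$ is the subgroup of order $m$, that is, the group of nonzero squares.

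Finally, $x^{m+1}$ equals $x$ on squares and $-x$ on nonsquares. So for a nonsquare $\nu$, the invertible map $(u,v)\mapsto(u+\nu v,\,u-\nu v)$ takes $U$ to the graph of $x^{m+1}$. ∎

## 5. Proof of Theorem 2

Suppose that $n\ge2$ and $1\le\varepsilon\le(p-3)/2$, so that $p\ge5$. We derive a contradiction. Steps 1–3 reprove known facts. Step 1 replaces the use of [5, Theorem 3.8], and Steps 2 and 3 follow [4, Lemmas 2.4 and 3.1].

**Step 1: $(*)$ holds.** Otherwise the least $i\ge1$ with $h_i\ne0$ is $i=m-r$, where $1\le r\le\varepsilon$ by (2). Put $\pi_j(Y)=\sum_{Q\in U}(x_QY-z_Q)^j$. Newton's identities give $\pi_j=0$ for $1\le j<i$, and $\pi_i=\pm ih_i$. The latter is nonzero, because $2i\equiv-(2r+1)\not\equiv0\pmod p$.

Let $j=m-pr$. As $q\ge p^2$, we have $1\le j<i$. Also $pi\equiv j\pmod{q-1}$. Hence $\pi_i(y)^p=\pi_j(y)=0$ for every $y\in\mathbb F_q$. This is impossible, since $\pi_i$ is nonzero of degree less than $q$.

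**Step 2: $a$ has no root in $D$.** Suppose $a(d)=0$ with $d\in D$. By Lemma 3(a), $R(X,d)$ has at most $q/p$ distinct roots $t$, with multiplicities $w_t\ge p$. For $1\le j\le\varepsilon$, the product rule shows that $(\partial_Y^jR)(X,d)$ is divisible by $\prod_t(X-t)^{w_t-j}$. This product has degree at least $q-\varepsilon q/p>m+1$. So $(\partial_Y^jR)(X,d)=0$ by $(*)$, and in particular $a^{(j)}(d)=0$.

As $\varepsilon<p$, the root $d$ of $a$ has multiplicity at least $\varepsilon+1$. Together with the roots outside $D$, this gives at least $m$ roots, contrary to (2) and (5).

**Step 3: $c(d)\in\{2,1/2\}$ for each $d\in D$.** Take $y=d$. Differentiating $Ag'=cg$ twice and using $A'=g'+1$ gives
$$Ag'''+(3g'+2-c)g''=0.$$
The polynomial $g''$ has degree exactly $m-1$, while $g$ has at least $m+1$ distinct roots. So some root $t$ of $g$ has $g''(t)\ne0$, and therefore $3g'(t)+2-c=0$. By (4), $g'(t)$ is $0$ or $c-1$, which proves the claim.

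Call $c(d)$ the *type* of $d$. The two types differ because $p\ge5$. By Lemma 3(b), every secant whose slope has type $1/2$ is long. If $e$ is a tangent slope of $P$, then (4) gives
$$F_P(e)=R_X(z_P-ex_P,e)=c(e)-1.\tag{6}$$

**Step 4: a regular point $P$ with a tangent slope $e$ of type $2$ has $\tau(P)=1$.** Differentiating the second identity in (3) shows that
$$R_{XX}=-\sum_{Q\in U}\ell_Q^{\,q-2}$$
holds at every $Y=y\in\mathbb F_q$. Both sides have degree less than $q$ in $Y$, so this is a polynomial identity. Substitute $X=z_P-x_PY$. Then $\ell_P$ becomes $0$ and every other $\ell_Q$ becomes $\lambda_{PQ}$, so
$$2F_PS_P=-\sum_{Q\ne P}\lambda_{PQ}^{\,q-2}=\bigl((Y^q-Y)S_P\bigr)'.$$
The last equality holds because $(Y^q-Y)/\lambda_{PQ}=(\lambda_{PQ}^{\,q-1}-1)/(x_Q-x_P)$. Hence
$$(Y^q-Y)\,S_P'/S_P=2F_P+1.$$

The function $S_P$ has no pole at $e$; let $j\ge0$ be its order of vanishing there. At $Y=e$ the left side is $-j$, and by (6) the right side is $3$. So $j\ge p-3$, and Lemma 2(a) gives $\tau(P)\le2\varepsilon+1-(p-3)\le1$.

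**Step 5: the slope $d$ of a secant of maximum size is a tangent slope of some regular point, and it has type $2$.** Let $L$ be such a secant, of size $k$. Since $N<q-1$, we have $k\ge3$. Let $s$ be the number of points with tangent slope $d$. They lie on $L_d$, so $s\le k$.

At least $m+1$ lines of slope $d$ meet $U$, and their sizes $w$ sum to $2m+1$. Summing $w-2$ over these lines gives
$$k\ \ge\ s\ \ge\ 1+\sum_{\text{secants of slope }d}(w-2)\ \ge\ k-1.\tag{7}$$
Thus $L_d$ is a secant of size $k-1$ or $k$, and all but at most one of its points in $U$ have tangent slope $d$. It contains two regular points, so the first assertion follows.

Suppose that $d$ has type $1/2$, so that all secants of slope $d$ are long. If there were one besides $L$, then by (7) there would be exactly one, of size 3, and $s=k$. This gives $q=2k+3$, which is impossible because $2k+3=4\neq0$ in $\mathbb F_q$.

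So $q=k+s$. As $q$ is odd, (7) gives $k=m+1$ and $s=m$. Thus $U$ consists of $m+1$ points on $L$ and $m$ points on $L_d\setminus L$. The secants through a point $P\in U\setminus L_d$ are $L$ and $m$ secants of size 2. Hence $P$ is regular and $\tau(P)=\varepsilon+1\ge2$. By Step 4, all its tangent slopes have type $1/2$. Lemma 1(a) and (6) now give
$$-\frac{\varepsilon+1}{2}=1-N=-\frac{2\varepsilon+1}{2}\qquad\text{in }\mathbb F_q.$$
So $p\mid\varepsilon$, a contradiction.

**Step 6: conclusion.** Keep the notation of Step 5. Since $d$ has type 2, we have $k\equiv2\pmod p$. By Lemma 3(b), no secant has size $k-1$. So $L_d$ also has maximum size, and its slope $d'$ differs from $d$.

By Steps 4 and 5, there are points $P$ and $P'$ whose only tangent slopes are $d$ and $d'$ respectively, both of type 2. If some $e\in D$ had type $1/2$, then $P$ and $P'$ would both lie on long secants of slope $e$, contrary to Lemma 1(b). So every slope in $D$ has type 2. By Lemma 1(a) and Step 4, every regular point has exactly one tangent slope.

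By Lemma 4, $U$ is covered by secants of size $m+1-\varepsilon$. Two of them cover at most $q+1-2\varepsilon<q$ points, so there are at least three. Three of them cover at least $3(m-\varepsilon)$ points. This exceeds $q=2m+1$, because $m\ge(p^2-1)/2>3\varepsilon+1$. This contradiction proves Theorem 2. ∎

## References

1. S. Ball, *The number of directions determined by a function over a finite field*, J. Combin. Theory Ser. A 104 (2003), 341–350.
2. A. Blokhuis, S. Ball, A. E. Brouwer, L. Storme and T. Szőnyi, *On the number of slopes of the graph of a function defined on a finite field*, J. Combin. Theory Ser. A 86 (1999), 187–196.
3. B. Csajbók, *On bisecants of Rédei type blocking sets and applications*, arXiv:1504.06748.
4. B. Csajbók, *Functions determining $(q+3)/2$ directions over the finite field with $q$ elements*, arXiv:2610.31516 (2026).
5. A. Gács, L. Lovász and T. Szőnyi, *Directions in $\mathrm{AG}(2,p^2)$*, Innov. Incidence Geom. 6/7 (2008), 189–201.
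6. L. Lovász and A. Schrijver, *Remarks on a theorem of Rédei*, Studia Sci. Math. Hungar. 16 (1981), 449–454.
7. L. Rédei, *Lückenhafte Polynome über endlichen Körpern*, Birkhäuser, Basel, 1970.
8. P. Sziklai, *Equality in the direction bound over prime fields*, arXiv:2611.12055 (2026).
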